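\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\fg{{\mathfrak g}}
\def\rH{{\mathrm H}}
\def\sB{{\mathsf B}}
\def\eff{\mathrm{eff}}
\def\Gal{\mathrm{Gal}}
\def\NS{\mathrm{NS}}
\def\PGL{\mathrm{PGL}}
\def\Pic{\mathrm{Pic}}
\def\rk{\mathrm{rk}}

\title[Balanced line bundles]{Balanced line bundles and exceptional sets on almost homogeneous varieties}
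\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassett, Tanimoto and Tschinkel proved that the anticanonical class of an equivariant compactification of $G/H$ is balanced with respect to the closures of certain orbits of subgroups. For connected $H$, we prove that it is balanced with respect to all subvarieties and all covers meeting the open orbit. Every big line bundle is weakly balanced, and we determine the cases of equality. For arbitrary $H$, over any field of characteristic zero, we show that the geometric exceptional set in Manin's conjecture comes, on the open orbit, from a finite list of \'etale covers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $L$ be a big line bundle on a smooth projective rationally connected variety $X$ over a number field. The formalism of Manin's conjecture \cite{FMT}, \cite{BM} predicts that, outside an exceptional set, the number of rational points of height at most $\sB$ grows like a multiple of
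$$
\sB^{a(X,L)}\log(\sB)^{b(X,L)-1}.
$$
The invariants $a$ and $b$ are recalled in Section~\ref{sect:general}. If $f:Y\ra X$ is a subvariety or a cover, then the same prediction applies to $Y$. The points of $Y$ should be asymptotically irrelevant when
\begin{equation}
\label{eqn:bal}
(a(Y,f^*L),b(Y,f^*L))<(a(X,L),b(X,L))
\end{equation}
in the lexicographic order. Following \cite{HTT}, we call $L$ {\em balanced} with respect to $Y$ if $f^*L$ is big and \eqref{eqn:bal} holds, and {\em weakly balanced} if equality is also allowed. It is (weakly) balanced {\em on $X$} if this is so for all subvarieties $Y\subsetneq X$ of positive dimension not contained in some proper closed subset.

Now let $G$ be a connected linear algebraic group over a field $k$ of characteristic zero, $H$ a closed subgroup, and $X$ a smooth projective equivariant compactification of $X^\circ=G/H$. The class $-K_X$ is always big \cite{FZ}. The main theorem of Hassett, Tanimoto and Tschinkel \cite{HTT} concerns connected groups $H\subset M\subsetneq G$ over an algebraically closed field: if $G\ra G/M$ has a rational section, then $-K_X$ is balanced with respect to the closure of $M/H$.

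Later work has mostly dealt with big and nef $L$. The inequality for $a$ alone follows by translating $Y$, as in \cite{LTT}. Lehmann, Sengupta and Tanimoto \cite{LST} proposed a geometric exceptional set, which takes covers into account. Using the boundedness of Fano varieties and the results on branch divisors in \cite{Sen}, they proved that it is contained in a thin set. Lehmann and Tanimoto computed it for flag varieties and for toric varieties \cite{LT17}, \cite[Section 8]{LT19}. Very recently, Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} obtained the anticanonical asymptotic formula on the open orbit for solvable groups, semisimple groups, and a class of spherical spaces; for the last class they also consider the geometric exceptional set. When $H$ is disconnected, this set can be Zariski dense \cite{LeR}, \cite{Gao}.

We treat all $G$, $H$ and $Y$, and all big $L$. A morphism $f:Y\ra X$ is {\em admissible} if $Y$ is a smooth projective variety of positive dimension, $f$ is generically finite onto its image, and $f(Y)$ meets $X^\circ$. Singular subvarieties are included through their resolutions.

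\begin{theo}
\label{thm:main}
Let $k$ be algebraically closed and $f:Y\ra X$ admissible. Assume that $H$ is connected or, more generally, that $Y\times_XG$ is connected. Unless $f$ is birational onto $X$, we have
$$
(a(Y,-f^*K_X),b(Y,-f^*K_X))<(1,\rk\,\Pic(X)).
$$
\end{theo}

For a subvariety, the hypothesis says that its preimage in $G$ is irreducible. In the situation of \cite{HTT} this preimage is $M$, so the rational section is not needed.

Other polarizations are governed by one subgroup. Let $\Phi$ be the minimal supported face of the pseudo-effective cone containing $K_X+a(X,L)L$. The rational functions whose polar divisors lie in $\Phi$ form the function field of a quotient $G/P_L$ of $G/H$.

\begin{theo}
\label{thm:big}
Let $k$ be algebraically closed, $L$ big, and $f:Y\ra X$ admissible with $Y\times_XG$ connected. Then $f^*L$ is big and
$$
(a(Y,f^*L),b(Y,f^*L))\le (a(X,L),b(X,L)).
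$$
Let $Y'$ be a resolution of $f(Y)$. Equality holds if and only if
\begin{itemize}
\item $f(Y)\cap X^\circ$ is a union of fibers of $G/H\ra G/P_L$, and
\item every prime divisor of $Y'$ which ramifies in $k(Y)$ lies in the minimal supported face containing $K_{Y'}+a(X,L)L|_{Y'}$.
\end{itemize}
\end{theo}

We assume neither that $L$ is nef nor that the pseudo-effective cone is polyhedral. The connectedness hypothesis cannot be dropped, even for subvarieties of Fano varieties (Example~\ref{exam:quot}). However, its failure is accounted for by finitely many covers, and this remains true over non-closed fields. Call $f$ {\em breaking} if the left side of \eqref{eqn:bal} is larger than the right side.

\begin{theo}
\label{thm:exc}
Let $k$ be any field of characteristic zero and $H$ any closed subgroup of $G$. There are finitely many equivariant admissible maps $p_\Delta:X_\Delta\ra X$, finite \'etale over $X^\circ$ and with $X_\Delta$ geometrically integral, having the following properties. Below, $f:Y\ra X$ ranges over admissible maps with $Y$ geometrically integral.
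\begin{enumerate}
\item Each $f$ factors rationally through some $p_\Delta$ such that, for all big $L$,
$$
(a(Y,f^*L),b(Y,f^*L))\le (a(X_\Delta,p_\Delta^*L),b(X_\Delta,p_\Delta^*L)).
$$
\item For every big $L$,
$$
X^\circ(k)\cap\bigcup_{f\ \mathrm{breaking}}f(Y(k))
=X^\circ(k)\cap\bigcup_{p_\Delta\ \mathrm{breaking}}p_\Delta(X_\Delta(k)).
$$
\item For big and nef $L$, the same identity holds for the accumulating maps (Definition~\ref{defi:acc}), which define the exceptional set of \cite{LST}.
\end{enumerate}
If $H$ is connected, the list consists of $X$ alone, and the geometric exceptional set is contained in the boundary.
\end{theo}

Over an algebraically closed field, the $X_\Delta$ are compactifications of the spaces $G/H'$ with $H^0\subset H'\subset H$. All these results concern geometric invariants; we prove no asymptotic formula.

As in \cite{HTT}, the inequality for $b$ comes from the surjectivity of a restriction map on divisor classes. To prove surjectivity for arbitrary $Y$, we study the class $K_Y-f^*K_X$, which does not involve $L$. We show that the fibers of its Iitaka fibration are birational to \'etale covers of orbits of subgroups. This is modeled on the theorems of Ueno \cite{Ueno} and Kawamata \cite{Kaw} on subvarieties and covers of abelian varieties. The positivity we need comes from the moduli space of pointed curves.

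Section~\ref{sect:general} collects facts on cones and fibrations. In Section~\ref{sect:fields} we use vector fields to control ramification, and in Section~\ref{sect:equi} we describe admissible maps. Theorems~\ref{thm:main} and~\ref{thm:big} are proved in Section~\ref{sect:balanced}. Section~\ref{sect:exc} contains the proof of Theorem~\ref{thm:exc} and examples with disconnected stabilizers.

\section{Generalities}
\label{sect:general}

The field $k$ has characteristic zero. Varieties are integral, but need not be geometrically integral. For a smooth projective variety $Y$, let $\NS(Y,\bR)$ be the space of real divisors on $Y$, defined over $k$, modulo numerical equivalence, and let $\Lambda_\eff(Y)$ be the pseudo-effective cone. For a morphism $f:Y\ra X$ of smooth varieties, put $K_{Y/X}=K_Y-f^*K_X$.

A {\em supported face} is the intersection of $\Lambda_\eff(Y)$ with the kernel of a linear form which is nonnegative on $\Lambda_\eff(Y)$. We allow the zero form. Each pseudo-effective class $D$ lies in a smallest supported face $\Phi(D)$, and we put
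$$
N(D)=\NS(Y,\bR)/\operatorname{span}\Phi(D).
$$
The following consequences of the definition will be used without comment.
\begin{itemize}
\item A supported face contains all pseudo-effective classes in its span. If it contains a sum of pseudo-effective classes, it contains each summand.
\item If a linear map preserves pseudo-effectivity and sends $D$ into a supported face $\Psi$, then it sends $\Phi(D)$ into $\Psi$.
\end{itemize}

\begin{defi}
For a big line bundle $L$ on $Y$, put
\begin{align*}
a(Y,L)&=\min\{t\in\bR\mid K_Y+tL\in\Lambda_\eff(Y)\},\\
b(Y,L)&=\dim N(K_Y+a(Y,L)L).
\end{align*}
\end{defi}

Thus $b(Y,L)\ge1$, while $N(K_Y+tL)=0$ for $t>a(Y,L)$.

Let $h:Y\ra Y'$ be a surjective generically finite morphism of smooth projective varieties. We represent $K_{Y/Y'}$ by the effective ramification divisor. The {\em branch divisors} of $h$ are the components of $h_*K_{Y/Y'}$, that is, the prime divisors of $Y'$ which ramify in $k(Y)$.

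\begin{lemm}
\label{lemm:cover}
Let $D'\in\Lambda_\eff(Y')$ and $D=h^*D'+K_{Y/Y'}$. Then $h^*$ induces a map $N(D')\ra N(D)$. If all branch divisors lie in $\Phi(D')$, this map is injective and $h_*\Phi(D)\subset\Phi(D')$. If $h$ is birational, the map is bijective.
\end{lemm}

\begin{proof}
The first claim holds since $h^*D'\in\Phi(D)$. If the branch divisors lie in $\Phi(D')$, so does $h_*D$, and $h_*/\deg(h)$ induces a left inverse. If $h$ is birational, then $\NS(Y,\bR)$ is spanned by pullbacks and exceptional divisors, and the latter are components of $K_{Y/Y'}$.
\end{proof}

In particular, $a$ and $b$ are birational invariants, as shown in \cite{HTT}.

\begin{defi}
For a linear subspace $V\subset\NS(Y,\bR)$, let $k(Y)_V$ be the set of rational functions whose poles are bounded by some effective divisor with class in $V$.
\end{defi}

This is a field: if $E$ bounds the poles of $u$, then $E+\operatorname{div}(u)$ bounds those of $1/u$. It is algebraically closed in $k(Y)$, since a divisor bounding the poles of the coefficients of a monic polynomial also bounds the poles of its roots.

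\begin{lemm}
\label{lemm:norm}
Let $h:Y\ra Y'$ be as above. If the poles of $u\in k(Y)$ are bounded by an effective divisor $E$ with $h_*E\in V$, then $u$ is algebraic over $k(Y')_V$.
\end{lemm}

\begin{proof}
The coefficients of the characteristic polynomial of $u$ over $k(Y')$ have poles only along $h_*E$.
\end{proof}

From now on, an {\em equivariant compactification} is a smooth projective geometrically integral $G$-variety $X$ with a dense open subset $X^\circ$ which is a homogeneous space, possibly without rational points. Over $\bar k$, it is unirational, hence simply connected \cite{Serre}. Its Picard scheme is \'etale and $\Pic(X)_\bR=\NS(X,\bR)$.

Some power of each line bundle on $X$ is $G$-linearizable \cite[Corollary 1.6]{GIT}. Over $\bar k$ this holds on every normal $G$-variety \cite[Proposition 2.4]{KKLV}. The base locus of a nonempty complete linear system on $X$ is $G$-stable, so it misses $X^\circ$. Consequently, pullback by an admissible map preserves effective, pseudo-effective and big classes.

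\begin{lemm}
\label{lemm:fib}
For each subspace $V\subset\NS(X,\bR)$ there is an equivariant morphism $\pi_V:X^\circ\ra T_V$ onto a homogeneous space with function field $k(X)_V$. Let $U_V\subset X$ be the largest open set to which it extends as a morphism to $T_V$. Then $U_V$ is $G$-stable, and $U_V\ra T_V$ is smooth with geometrically irreducible fibers. If $\Pic(X)=\Pic(X_{\bar k})$, the construction commutes with extension of $k$.
\end{lemm}

\begin{proof}
The field $k(X)_V$ is finitely generated. Hence it is generated by the ratios of sections of a single line bundle with class in $V$, which we may take to be linearized. Let $T_V$ be the image of $X^\circ$ under the associated map. The generic fiber of $U_V\ra T_V$ is smooth, and it is geometrically irreducible since $k(X)_V$ is algebraically closed in $k(X)$. By equivariance, all fibers have these properties. The last claim follows from flat base change for sections.
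\end{proof}

If $V$ contains no big class, the fibers of $\pi_V$ have positive dimension. For completeness we include a proof of the following result of Fu and Zhang \cite{FZ}.

\begin{prop}
\label{prop:big}
The class $-K_X$ is big.
\end{prop}

\begin{proof}
We may assume $k=\bar k$ and $X^\circ=G/H$. Let $n=\dim X$. Choose $\xi_1,\ldots,\xi_n$ in the Lie algebra $\fg$ of $G$ whose vector fields give a nonzero section $\delta=\xi_1\wedge\cdots\wedge\xi_n$ of $-K_X$. The set $\{\delta\ne0\}$ lies in $X^\circ$. It is the preimage of an affine cell of a Grassmannian under the map sending a point to the Lie algebra of its stabilizer. This map is the composite of $G/H\ra G/N_G(H^0)$ and a locally closed embedding. The first morphism is affine, since its fiber is the quotient of the affine group $N_G(H^0)/H^0$ by a finite subgroup. So $\{\delta\ne0\}$ is quasi-affine, and its regular functions generate $k(X)$. They all have the form $t/\delta^m$ with $t\in\rH^0(X,-mK_X)$.
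\end{proof}

\section{Vector fields}
\label{sect:fields}

In this section $k$ is algebraically closed. Let $\partial$ be a $k$-derivation of a function field. Call a divisorial valuation $v$ {\em logarithmic} if $v(\partial u/u)\ge0$ for all $u\ne0$. This means that $\partial$ is regular and tangent to the divisor at its generic point. We need two observations.
\begin{itemize}
\item[(a)] If $\partial$ preserves the valuation ring of $v$, and $v$ is nontrivial on $\ker(\partial)$, then $v$ is logarithmic. Indeed, let $z$ be a uniformizer and $z^n\epsilon\in\ker(\partial)$, with $n\ne0$ and $\epsilon$ a unit. Then $n\,\partial z/z=-\partial\epsilon/\epsilon$.
\item[(b)] Any extension of a logarithmic valuation to a finite field extension is logarithmic. Indeed, in characteristic zero, pullback by a finite map is an isomorphism on logarithmic $1$-forms at the generic point of a divisor.
\end{itemize}

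We also use a theorem of Keel \cite[Theorem 0.4]{Keel}. On the universal stable pointed curve, with marked sections $\Sigma$, the bundle $\omega(\Sigma)$ is nef and big, and its restriction to every subvariety not contained in the Deligne--Mumford boundary is big. It follows that for a family $(\cC,\Sigma)\ra T$ of stable pointed curves over a normal projective variety, with smooth generic fiber,
\begin{equation}
\label{eqn:keel}
\dim\rH^0(\cC,\omega_{\cC/T}(\Sigma)^{\otimes m})\ge2\quad\text{for some }m>0.
\end{equation}

\begin{lemm}
\label{lemm:function}
Let $\partial\ne0$ be a regular vector field on a smooth variety $F$, not necessarily complete. Assume that $R=\ker(\partial)\subset k(F)$ has transcendence degree $\dim F-1$. Let $C$ be the smooth projective curve over $R$ with function field $k(F)$. If $\partial$, viewed as a rational vector field on $C$, has a pole, then $F$ carries a nonconstant regular function.
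\end{lemm}

\begin{proof}
The field $R$ is algebraically closed in $k(F)$, so $C$ is geometrically integral. Choose a finite extension $R'/R$ over which all zeros and poles of $\partial$ are rational, and let $\Sigma\subset C'=C_{R'}$ be the set of these points. Let $F'$ be the normalization of $F$ in $R'(C')$. Since $\cO(F')$ is integral over $\cO(F)$, it suffices to find $u\in R'(C')\setminus k$ with $v(u)\ge0$ for the valuation $v$ of each prime divisor of $F'$.

There are two kinds of such $v$. If $v$ is trivial on $R'$, it is a closed point of $C'$. This point is not a pole of $\partial$, because the local ring of its image in $C$ is a local ring of $F$. If $v$ is nontrivial on $R'$, it is logarithmic, by (a) and (b).

\smallskip

{\em Case 1: $(C',\Sigma)$ is unstable.} Then $C'$ has genus zero and $\Sigma$ consists of one pole and one zero. In a suitable coordinate,
$$
\partial=r\,y^{-n}\frac{d}{dy},\qquad r\in R'\setminus\{0\},\quad n\ge1.
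$$
Take $u=\partial y/y=ry^{-n-1}$. Its only pole on $C'$ is the pole of $\partial$, and $v(u)\ge0$ for all logarithmic $v$.

\smallskip

{\em Case 2: $(C',\Sigma)$ is stable.} By stable reduction (see \cite[2.24]{dJ}), after enlarging $R'$ we may assume that $(C',\Sigma)$ is the generic fiber of a stable family $\cC\ra T$, with $T$ normal and projective and $k(T)=R'$. A section $\sigma$ of $\omega_{\cC/T}(\Sigma)^{\otimes m}$ gives a rational function
$$
u=\langle\sigma,\partial^{\otimes m}\rangle.
$$
The map $\sigma\mapsto u$ is $k$-linear and injective, so by \eqref{eqn:keel} we can arrange that $u\notin k$. Away from its poles, $\partial$ is a regular section of $\cT_{C'}(-\Sigma)$. Hence $v(u)\ge0$ for $v$ of the first kind.

Let $v$ be logarithmic. On an \'etale neighborhood of the center of $v$ in $\cC$, the sheaf $\omega_{\cC/T}(\Sigma)$ has a generator $dx/x$. At a node, take $x$ from a local equation $xy=t$. At a marked point, take an equation of the section. Elsewhere, take a relative coordinate which is a unit. Extend $v$ to a valuation centered on this neighborhood; it is logarithmic by (b). Writing $\sigma=\varphi\,(dx/x)^{\otimes m}$ with $\varphi$ regular, we find
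$$
v(u)=v(\varphi)+m\,v(\partial x/x)\ge0.
$$
This completes the proof.
\end{proof}

\begin{prop}
\label{prop:etale}
Let a connected linear algebraic group $M$ act on a smooth variety $Z$ with a dense orbit $Z^\circ$. Let $F\ra Z$ be an \'etale morphism from a variety with $\cO(F)=k$. Then the normalization of $Z$ in $k(F)$ is \'etale over $Z^\circ$.
\end{prop}

\begin{proof}
Otherwise, by purity of the branch locus, the valuation $v_B$ of some prime divisor $B\subset Z^\circ$ has a ramified extension $w$ to $k(F)$. The group $M$ is generated by subgroups isomorphic to $\bG_a$ or $\bG_m$, and one of them does not preserve $B$. Let $\partial$ be the vector field generating its action. If $z$ is a local equation of $B$, then $v_B(\partial z)=0$.

The vector field $\partial$ lifts to a regular vector field on $F$. By Rosenlicht's theorem, its kernel in $k(Z)$ has transcendence degree $\dim Z-1$, and its kernel $R$ in $k(F)$ is algebraic over that field. Since $v_B$ is not logarithmic, (a) shows that $w$ is trivial on $R$. So $w$ is a closed point of the curve $C$ of Lemma~\ref{lemm:function}. As $w(z)\ge2$ and $w(\partial z)=0$, it is a pole of $\partial$. This contradicts $\cO(F)=k$.
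\end{proof}

\section{Equivariant geometry}
\label{sect:equi}

We begin with varieties without nonconstant functions. The use of a trivial normal bundle to produce a subgroup follows the treatment of flag varieties in \cite[Section 3]{HTT}.

\begin{prop}
\label{prop:rigid}
Let $k$ be algebraically closed and $X$ an equivariant compactification with connected stabilizers. Let $F$ be a smooth variety with $\cO(F)=k$, and $f:F\ra X$ an unramified morphism whose image meets $X^\circ$, with $K_{F/X}\sim0$. Let $V$ be the kernel of
$$
f^*:\Pic(X)_\bR\ra\Pic(F)_\bR.
$$
Then:
\begin{enumerate}
\item $f$ is an \'etale morphism to a fiber $Z$ of $U_V\ra T_V$;
\item the normalization $\nu:\hat Z\ra Z$ in $k(F)$ is \'etale over $Z\cap X^\circ$, and the preimage in $\hat Z$ of each boundary divisor of $X$ is irreducible or empty;
\item $\Pic(X)_\bQ\ra\Pic(F)_\bQ$ is surjective.
\end{enumerate}
\end{prop}

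\begin{proof}
Choose $x\in f(F)\cap X^\circ$, with stabilizer $H$. The normal bundle $\cN=f^*\cT_X/\cT_F$ has trivial determinant and is generically generated by $\fg$. Let $c$ be its rank. The wedge of $c$ general elements of $\fg$ is a nonzero regular function, hence a constant. So $\cN$ is trivial, and $\fg$ surjects onto $\rH^0(F,\cN)=k^c$.

The kernel of this surjection consists of the vector fields tangent to $\overline{f(F)}$. It is therefore the Lie algebra of the identity component $M$ of the stabilizer of $\overline{f(F)}$. A section of $\cN$ vanishing at one point is zero, so this kernel contains the Lie algebra of $H$. Thus $H\subset M$. Since $\dim M/H=\dim X-c=\dim F$, the orbit $Mx$ is dense in $\overline{f(F)}$.

Let $U$ be the domain of definition of $\pi:X\dashrightarrow G/M$, and let $Z\subset U$ be the fiber over the base point. Then $U=G\times^MZ$, and $Z$ is smooth with dense orbit $M/H$. The action map $G\times F\ra X$ is smooth, because $\fg$ generates $\cN$. Its composite with $\pi$ is the morphism $(g,y)\mapsto gM$. Domains of definition are compatible with flat pullback \cite[Section 2.5, Proposition 5]{BLR}, so $f(F)\subset Z$. The map $F\ra Z$ is an unramified morphism of smooth varieties of the same dimension, hence \'etale.

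To finish (1), we check that $k(X)_V=k(G/M)$. If $E$ is effective with class in $V$, then some multiple of $E$ is linearized and trivial on $F$. Its sections are constant on $F$, so the equivariant map they define factors through $G/M$. Conversely, let $u\in k(G/M)$, with polar divisor $A$. The poles of $u$ on $X$ are bounded by the closure of $\pi^*A$ plus an effective divisor supported on $X\setminus U$. The class of this sum is trivial on $Z$.

By Proposition~\ref{prop:etale}, $\nu$ is \'etale over $M/H$. Since $H$ is connected, every connected finite \'etale cover of $M/H$ is Galois and homogeneous under a connected group $M'$, where $M'\ra M$ is a central isogeny whose kernel acts as the Galois group \cite[Proposition 1.1 and Theorem 1.2]{BS}. The action of $M'$ extends to the normalization $\hat Z$.

Let $D$ be a boundary divisor meeting $U$. The components of $D\cap Z$ are $M$-stable and $D\cap U=G\times^M(D\cap Z)$, so $D\cap Z$ is irreducible. The components of its preimage in $\hat Z$ are $M'$-stable and are permuted transitively by the Galois group. So there is only one, which proves (2).

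The connected linear group $M'$ acts trivially on the class group of $\hat Z$. Hence $\nu^*\nu_*E\sim\deg(\nu)E$ for every Weil divisor $E$ on $\hat Z$. By Zariski's main theorem $F$ is open in $\hat Z$, so $\Pic(Z)_\bQ\ra\Pic(F)_\bQ$ is surjective. Finally, a power of any line bundle on $Z$ is $M$-linearizable. It then extends to $G\times^MZ=U$, and from there to $X$. This proves (3).
\end{proof}

Now let $k$ be arbitrary, $X$ an equivariant compactification, and $f:Y\ra X$ admissible. Put $c=\dim X-\dim Y$. For general $\xi_1,\ldots,\xi_c\in\fg$, the determinant of
$$
(df,\xi_1,\ldots,\xi_c):\cT_Y\oplus\cO_Y^c\ra f^*\cT_X
$$
is a nonzero section $s$ of $K_{Y/X}$. We fix such a choice and put $Y_s=\{s\ne0\}$. On $Y_s$, the map $f$ is unramified and the $\xi_i$ form a basis of the normal bundle. In particular, the action map $G\times Y_s\ra X$ is smooth.

\begin{defi}
A prime divisor on $Y$ is {\em negligible} if it is a component of a member of $|mK_{Y/X}|$ for some $m>0$. Let $Q_f$ be the quotient of $\Pic(Y)_\bQ$ by the span of the negligible divisors, and
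$$
r_f:\Pic(X)_\bQ\ra Q_f
$$
the map induced by $f^*$.
\end{defi}

The regular functions on $Y_s$ are the quotients $t/s^m$ with $t\in\rH^0(Y,mK_{Y/X})$. So a prime divisor is negligible if and only if it misses $Y_s$ or some nonzero element of $\cO(Y_s)$ vanishes on it.

We call $X$ {\em split} if $\Pic(X)=\Pic(X_{\bar k})$ and all boundary divisors are geometrically irreducible.

\begin{prop}
\label{prop:connected}
Assume that $X$ is split, with connected geometric stabilizers. Let $f:Y\ra X$ be admissible and $V=\ker(r_f)_\bR$. Then:
\begin{enumerate}
\item $r_f$ is surjective.
\item $f(Y)\cap X^\circ$ is a union of fibers of $\pi_V$.
\item Let $E\subset Y$ be a prime divisor which is not negligible, $v$ its valuation, and $v'$ the restriction of $v$ to $k(f(Y))$. If $f(E)$ meets $X^\circ$, then all extensions of $v'$ to $k(Y)$ are unramified. Otherwise, $v$ is the only extension of $v'$.
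\end{enumerate}
\end{prop}

\begin{proof}
Let $A=\cO(Y_s)$, with fraction field $K$, and put $Y_K=Y_s\otimes_AK$. This is a regular integral scheme of finite type over $K$, hence smooth over $K$. Flat base change gives $\cO(Y_K)=K$. Its points of codimension one are the generic points of the non-negligible divisors of $Y$, so $\Pic(Y_K)_\bQ=Q_f$. The map $Y_K\ra X\otimes_kK$ is unramified. Its relative canonical class is trivial, since $s$ does not vanish on $Y_K$ and the sequence
$$
0\ra\Omega_{K/k}\otimes_K\cO_{Y_K}\ra\Omega_{Y/k}|_{Y_K}\ra\Omega_{Y_K/K}\ra0
$$
is exact.

Put $F=Y_K\otimes_K\bar K$. It is smooth with $\cO(F)=\bar K$, hence a variety, and Proposition~\ref{prop:rigid} applies to $F\ra X_{\bar K}$. Consider
$$
\Pic(X_{\bar K})_\bQ=\Pic(X)_\bQ\xrightarrow{\ r_f\ }\Pic(Y_K)_\bQ\ra\Pic(F)_\bQ.
$$
The composite is surjective, and the second arrow is injective, by taking norms. This proves (1). It also shows that $V$ is the subspace occurring in Proposition~\ref{prop:rigid}.

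By Lemma~\ref{lemm:fib}, the fibration in that proposition is therefore the base change of $U_V\ra T_V$. Hence $Y_K$ maps to $U_V$, and its map to $T_V$ factors through a $K$-point. Let $\eta\in T_V$ be the image of this point and $U_\eta\subset U_V$ the fiber over $\eta$. The morphism
$$
Y_K\ra U_\eta\otimes_{k(\eta)}K
$$
is \'etale. In particular, the generic point of $Y$ maps to the generic point of $U_\eta$, which proves (2). As $f$ is generically finite, $K$ is finite over $k(\eta)$, and $Y_K\ra U_\eta$ is \'etale.

In (3), the generic point of $E$ lies in $Y_K$. It maps to a point $y'\in U_\eta$ of codimension one, whose local ring is the valuation ring of $v'$. Let $\hat U$ be the normalization of $U_\eta$ in $k(Y)$. The extensions of $v'$ correspond to the points of $\hat U$ over $y'$. Moreover, $\hat U$ is a $K$-variety and $\hat U\otimes_K\bar K=\hat Z$. If $y'\in X^\circ$, then $\hat U\ra U_\eta$ is \'etale over $y'$, by Proposition~\ref{prop:rigid}(2).

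Suppose that $y'\notin X^\circ$. A $G$-stable subvariety of $U_V$ meets each fiber in the expected codimension, so $y'$ lies on a boundary divisor $D$. Since $D$ is geometrically irreducible, its preimage in $\hat Z$ is irreducible. So is its preimage in $\hat U$, and there is only one point over $y'$.
\end{proof}

\begin{rema}
The variety $F$ is a model of the geometric generic fiber of the Iitaka fibration of $K_{Y/X}$. We have shown that it is birational to an abelian \'etale cover of a translate of $M/H$, where $M$ is a fixed connected subgroup of $G_{\bar k}$. This is the analog of the theorems of Ueno and Kawamata.
\end{rema}

We pass to arbitrary stabilizers by means of a Galois cover.

\begin{defi}
A {\em splitting cover} of $X$ is an equivariant $k$-morphism $p:X_1\ra X$ such that
\begin{itemize}
\item $X_1$ is a split equivariant compactification over a finite extension $k'$ of $k$, with connected geometric stabilizers;
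\item $X_1^\circ\ra X^\circ$ is a finite \'etale Galois cover.
\end{itemize}
We denote its Galois group by $\Gamma$. An admissible map $f:Y\ra X$ has {\em full monodromy} if $Y\times_XX_1^\circ$ is connected.
\end{defi}

If $X^\circ=G/H$, such a cover exists. Take an equivariant resolution of the normalization of $X$ in $G/H^0$, and extend scalars to a sufficiently large finite Galois extension $k'$. Then
$$
\Gamma=\pi_0(H)(k')\rtimes\Gal(k'/k).
$$
If $k=\bar k$, full monodromy means that $Y\times_XG$ is connected. If $H$ is connected, it holds whenever $Y$ is geometrically integral.

\begin{theo}
\label{thm:structure}
Let $f:Y\ra X$ be admissible, with full monodromy for some splitting cover. Then:
\begin{enumerate}
\item $r_f$ is surjective.
\item If a subspace $V\subset\NS(X,\bR)$ contains all effective classes in $\ker(r_f)$, then $f(Y)\cap X^\circ$ is a union of fibers of $\pi_V$.
\item Suppose that $f$ factors through a morphism $h:Y\ra Y'$ to a resolution of $f(Y)$. If $B$ is a branch divisor of $h$, then every component of $h^*B$ is negligible.
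\end{enumerate}
\end{theo}

\begin{proof}
Put $W=Y_s\times_XX_1$. The action map $G\times W\ra X_1$ is the base change of $G\times Y_s\ra X$, so it is smooth. Thus $W$ is smooth and the preimage of $X_1^\circ$ is dense in it. By the monodromy assumption, $W$ is a variety. Choose a smooth projective compactification $Y_1$ of $W$ on which the projections extend to morphisms
$$
q:Y_1\ra Y,\qquad f_1:Y_1\ra X_1.
$$
Then $q^{-1}(Y_s)=W$, and $f_1$ is admissible over $k'$. On $W$, the map $f_1$ is unramified, and its normal bundle maps to the pullback of the normal bundle of $f$, compatibly with the $\xi_i$. Both bundles have rank $c$, so the $\xi_i$ form a basis of the former. Hence they define a section of $K_{Y_1/X_1}$ without zeros on $W$.

Let $E_1$ be negligible for $f_1$. If it meets $W$, some nonzero regular function on $W$ vanishes on $E_1$. The norm of this function is regular on $Y_s$ and vanishes on $q_*E_1$. Whether or not $E_1$ meets $W$, it follows that $q_*E_1$ is zero or supported on a negligible divisor. So $q_*$ induces a surjection $Q_{f_1}\ra Q_f$.

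The morphism $p$ is finite and flat outside a $G$-stable closed subset of $X$ of codimension at least two. Since $G\times Y_s\ra X$ is flat, the preimage of this subset in $Y_s$ also has codimension at least two. Norms of line bundles along finite flat maps commute with base change, so $q_*f_1^*$ and $f^*p_*$ agree in $\Pic(Y_s)$. Therefore
\begin{equation}
\label{eqn:push}
q_*\circ r_{f_1}=r_f\circ p_*.
\end{equation}
Now (1) follows from Proposition~\ref{prop:connected}(1).

For (2), put $V_1=\ker(r_{f_1})_\bR$. By \eqref{eqn:push}, $p_*$ sends effective divisors with class in $V_1$ into $V$. By Lemma~\ref{lemm:norm}, the field $k'(X_1)_{V_1}$ is algebraic over $k(X)_V$. So $\pi_{V_1}$ is constant on each component of a general geometric fiber of $\pi_V\circ p$. By equivariance, this holds for every fiber. Each such component maps onto a fiber of $\pi_V$, since $p$ is finite \'etale over $X^\circ$. Now apply Proposition~\ref{prop:connected}(2) to
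$$
f_1(Y_1)\cap X_1^\circ=p^{-1}(f(Y)\cap X^\circ).
$$

For (3), suppose that a component $E$ of $h^*B$ is not negligible. It meets $Y_s$, where $h$ is unramified. So its valuation $v$ is an unramified extension of $v_B$. Let $w$ be any extension of $v_B$ to $k(Y)$. We show that $w$ is unramified, which is a contradiction.

Choose extensions $v_1$ and $w_1$ of $v$ and $w$ to the function field of $Y_1$. By the second paragraph, $v_1$ comes from a divisor which is not negligible. Both $Y_1\ra Y$ and $f_1(Y_1)\ra f(Y)$ are generically Galois with group $\Gamma$. Replacing $w_1$ by a conjugate, we may assume that $v_1$ and $w_1$ restrict to the same valuation $v_1'$ on $f_1(Y_1)$, up to scale. We apply Proposition~\ref{prop:connected}(3). If $f(E)$ lies in the boundary, then $w_1=v_1$, so $w=v$. Otherwise $w_1$ is unramified over $v_1'$, and $v_1'$ is unramified over $v_B$ because $p$ is \'etale over $X^\circ$.
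\end{proof}

\section{Balanced line bundles}
\label{sect:balanced}

Fix a big line bundle $L$ on an equivariant compactification $X$, and put $D_X=K_X+a(X,L)L$. For admissible $f:Y\ra X$, the class
$$
D_Y=K_Y+a(X,L)f^*L=K_{Y/X}+f^*D_X
$$
is a sum of two pseudo-effective classes. In particular, $a(Y,f^*L)\le a(X,L)$. Write
$$
\Phi_Y=\Phi(D_Y),\qquad V_Y=\operatorname{span}\Phi_Y,\qquad N_Y=N(D_Y).
$$
If $a(Y,f^*L)<a(X,L)$ then $N_Y=0$, and otherwise $\dim N_Y=b(Y,f^*L)$. The face $\Phi_Y$ contains $f^*D_X$ and all negligible divisors. Hence $N_Y$ is a quotient of $(Q_f)_\bR$, and there is an induced map
$$
f^*:N_X\ra N_Y.
$$
Let $\pi_L:X^\circ\ra T_L$ be the fibration attached to $V_X$. If $X^\circ=G/H$, then $T_L=G/P_L$.

The next result gives lower bounds for $N_Y$. We sweep out $X$ by translates of $Y$, and use them to carry divisors from $Y$ to $X$.

\begin{prop}
\label{prop:sweep}
Let $\Psi\supset\Phi_X$ be a supported face of $\Lambda_\eff(X)$, with span $V$. Let $f:Y\ra X$ be admissible and birational onto its image, and assume that $f(Y)\cap X^\circ=\pi_V^{-1}(T')$ for a subvariety $T'\subset T_V$. Then:
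\begin{enumerate}
\item the projection $N_X\ra\NS(X,\bR)/V$ factors through $f^*:N_X\ra N_Y$;
\item the field $k(Y)_{V_Y}$ is algebraic over $k(T')$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth locally closed subvariety $S\subset G$ through the identity, with tangent space spanned by $\xi_1,\ldots,\xi_c$. It is geometrically integral. The action map $S\times Y\ra X$ is \'etale along $\{1\}\times Y_s$, hence dominant and generically finite. As $T'$ has codimension $c$, the same is true of $S\times T'\ra T_V$.

Let $\tilde Y$ be a smooth projective compactification of $S\times Y$ which maps to a projective compactification of $S$, and on which the action map and the second projection extend to morphisms $\mu:\tilde Y\ra X$ and $q:\tilde Y\ra Y$. The map
$$
\tau=\frac1{\deg\mu}\,\mu_*q^*:\NS(Y,\bR)\ra\NS(X,\bR)
$$
preserves pseudo-effectivity.

Call a prime divisor $\tilde E\subset\tilde Y$ {\em vertical} if its valuation is nontrivial on $k(S\times T')$, or equivalently on the subfield $\mu^*k(T_V)$. Then $\mu_*\tilde E\in\Psi$. Indeed, if $\mu(\tilde E)$ is a divisor, some element of $k(X)_V$ has a pole along it, so it is a component of an effective divisor with class in $\Psi$.

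All divisors in the complement of $S\times Y$ are vertical, since $S\times Y$ is proper over $S$. For a linearized line bundle $\beta$ on $X$, the bundles $\mu^*\beta$ and $q^*f^*\beta$ are isomorphic on $S\times Y$. It follows that
\begin{equation}
\label{eqn:tau}
\tau f^*\beta\equiv\beta\pmod V\qquad\text{for all }\beta\in\NS(X,\bR).
\end{equation}

We claim that $\tau(K_{Y/X})\in\Psi$. If not, then for some component $E$ of $\operatorname{div}(s)$ the closure of $S\times E$ is not vertical and maps onto a divisor $D\subset X$. The valuation of $D$ is trivial on $k(T_V)$, so $D$ meets $U_V$. Since $U_V$ is $G$-stable, $f(E)$ meets $U_V$ as well. Moreover, $f(E)$ is a divisor in $f(Y)$, and it dominates $T'$.

Now $f(Y)\cap U_V$ is the preimage of $T'$ under the smooth map $U_V\ra T_V$. So $f(Y)$ is smooth at the generic point of $f(E)$, and $Y\ra f(Y)$ is an isomorphism over that point. There, the normal bundle of $f(Y)$ is the pullback of the normal bundle of $T'$ at its generic point, compatibly with $\fg$. The $\xi_i$ form a basis of the latter, because $s\ne0$. So $s$ does not vanish on $E$. This contradiction proves the claim.

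By the claim and \eqref{eqn:tau}, we have $\tau(D_Y)\in\Psi$. Hence $\tau(\Phi_Y)\subset\Psi$, and $\tau$ induces the map required in (1). Let $u\in k(Y)_{V_Y}$. Lemma~\ref{lemm:norm}, applied to $\mu$, shows that $q^*u$ is algebraic over $\mu^*k(T_V)$. It is thus algebraic over $k(S\times T')$, and so $u$ is algebraic over $k(T')$.
\end{proof}

For big and nef $L$, put $d(X,L)=\dim X-\kappa(D_X)$, where $\kappa$ is the Iitaka dimension. We use the following consequence of the minimal model program \cite[Theorem 2.16]{HTT}. Over $\bar k$, for big and nef $L$, the number $a(X,L)$ is rational. If $D_X\ne0$, then near $D_X$ the pseudo-effective cone is rational polyhedral and generated by effective divisors. Hence $D_X-\epsilon E$ is $\bQ$-linearly equivalent to an effective divisor whenever $E$ is effective with class in $\Phi_X$ and $\epsilon>0$ is small and rational. This property descends to $k$, and gives
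\begin{equation}
\label{eqn:kappa}
\kappa(D_X)=\dim T_L\qquad\text{for big and nef }L.
\end{equation}
This is needed only for the assertions about nef line bundles.

\begin{theo}
\label{thm:general}
Let $f:Y\ra X$ be admissible, with full monodromy for some splitting cover, and let $Y'$ be a resolution of $f(Y)$. Then $f^*:N_X\ra N_Y$ is surjective, and so
$$
(a(Y,f^*L),b(Y,f^*L))\le(a(X,L),b(X,L)).
$$
Equality holds if and only if
\begin{itemize}
\item[(i)] $f(Y)\cap X^\circ$ is a union of fibers of $\pi_L$, and
\item[(ii)] every prime divisor of $Y'$ which ramifies in $k(Y)$ lies in $\Phi_{Y'}$.
\end{itemize}
If equality holds and $L$ is nef, then $d(Y,f^*L)\ge d(X,L)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:cover} we may blow up $Y$, and assume that $f$ factors through a morphism $h:Y\ra Y'$. The map $Y'\ra X$ also has full monodromy. Theorem~\ref{thm:structure}(1), applied to $Y$ and to $Y'$, shows that both arrows in
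\begin{equation}
\label{eqn:arrows}
N_X\ra N_{Y'}\ra N_Y
\end{equation}
are surjective. This gives the inequality. Equality holds exactly when both arrows are injective.

Suppose that they are. Then $\ker(r_f)\subset V_X$, and (i) follows from Theorem~\ref{thm:structure}(2). If $B$ is a branch divisor of $h$, then $h^*B\in V_Y$ by Theorem~\ref{thm:structure}(3). So $B\in V_{Y'}$, which gives (ii).

Conversely, (i) implies that the first arrow in \eqref{eqn:arrows} is injective, by Proposition~\ref{prop:sweep}(1) with $\Psi=\Phi_X$. By Lemma~\ref{lemm:cover}, (ii) implies that the second arrow is injective.

Finally, assume (i) and (ii), and let $T'\subset T_L$ be the image of $f(Y)\cap X^\circ$. By Lemmas~\ref{lemm:cover} and~\ref{lemm:norm}, the field $k(Y)_{V_Y}$ is algebraic over $k(Y')_{V_{Y'}}$. By Proposition~\ref{prop:sweep}(2), it is then algebraic over $k(T')$. For nef $L$, this field contains all ratios of sections of multiples of $D_Y$. Using \eqref{eqn:kappa}, we obtain
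$$
d(Y,f^*L)\ge\dim Y-\dim T'=\dim X-\dim T_L=d(X,L),
$$
as claimed.
\end{proof}

Theorem~\ref{thm:big} is the case $k=\bar k$. The next corollary contains Theorem~\ref{thm:main}.

\begin{coro}
Let $f:Y\ra X$ be admissible, with full monodromy and with $Y$ geometrically integral. Unless $f$ is birational onto $X$, inequality~\eqref{eqn:bal} holds for $L=-K_X$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:big}, $L$ is big. Here $D_X=0$, and $\Phi_X=\{0\}$ because $\Lambda_\eff(X)$ contains no line. So $T_L$ is a point. In the case of equality, (i) says that $f$ is dominant, and (ii) with $Y'=X$ says that $f$ has no branch divisor. By purity, the normalization of $X$ in $k(Y)$ is \'etale over $X$. Since $X_{\bar k}$ is simply connected and $Y$ is geometrically integral, $f$ is birational.
\end{proof}

\begin{coro}
Let $k$ be algebraically closed and $H$ connected. Every big line bundle $L$ is weakly balanced on $X$, with the boundary as exceptional set. It is balanced on $X$ if and only if every effective divisor with class in $\Phi_X$ has Iitaka dimension zero. For nef $L$, this means that $\kappa(K_X+a(X,L)L)=0$.
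\end{coro}

\begin{proof}
The condition says that $T_L$ is a point. If it holds, no proper subvariety satisfies (i). If it fails, the closures of the fibers of $\pi_L$ are proper subvarieties of positive dimension which cover $X^\circ$ and give equality. The last claim is \eqref{eqn:kappa}.
\end{proof}

A balanced line bundle can still give equality on a cover.

\begin{exam}
Let $\mu_5$ act on $\bP^3$ with weights $(0,1,2,3)$. The quotient is a terminal toric Fano threefold of Picard rank one, and the quotient map is \'etale in codimension one. Let $X$ be a projective toric resolution and $L$ the pullback of $-5K_{\bP^3/\mu_5}$. Then $\Phi_X$ is spanned by the exceptional divisors, and $L$ is balanced on $X$. Both $X$ and a resolution of $\bP^3\dashrightarrow X$ have invariants $(1/5,1)$.
\end{exam}

\section{Exceptional sets}
\label{sect:exc}

Let $X$ be an equivariant compactification of $G/H$, with $H$ arbitrary. In this section, the sources of admissible maps are geometrically integral.

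\begin{defi}
\label{defi:acc}
Let $L$ be big and nef, and $f:Y\ra X$ admissible. If $a(Y,f^*L)=a(X,L)$, we call $f$ {\em face contracting} when $f_*$ is not injective on the cone of nef curve classes orthogonal to $D_Y$. We call $f$ {\em accumulating} if it is breaking, or if the two sides of \eqref{eqn:bal} are equal and either $d(Y,f^*L)<d(X,L)$ or $f$ is face contracting.
\end{defi}

The exceptional set of \cite[Definition 5.1]{LST} consists of the images of rational points under accumulating maps, together with the points of a closed subset which here can be taken in the boundary. Theorem~\ref{thm:exc} shows that on $X^\circ$ it makes no difference whether non-dominant maps are allowed.

We construct the covers $X_\Delta$ using a resolution of singularities which is functorial for smooth morphisms and field extensions \cite[Theorem 3.36]{Kol}. Such a resolution is equivariant. For a geometrically connected equivariant finite \'etale cover $W\ra X^\circ$, let $X(W)$ be the resolution of the normalization of $X$ in $W$.

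Over $\bar k$, choose an equivariant compactification $X_1$ of $G/H^0$ dominating the finitely many varieties $X(G/H')$ with $H^0\subset H'\subset H$. Choose a finite Galois extension $k'/k$ over which these varieties and morphisms are defined, $X_1$ is split, and each geometric component of $H$ has a rational point. Then $X_1$, viewed over $k'$, is a splitting cover of $X$ with group $\Gamma=\pi_0(H)(k')\rtimes\Gal(k'/k)$.

For each subgroup $\Delta\subset\Gamma$ mapping onto $\Gal(k'/k)$, the quotient $X_1^\circ/\Delta$ is a homogeneous space of $G$ over $k$. Put
$$
X_\Delta=X(X_1^\circ/\Delta),
$$
with its natural map $p_\Delta$ to $X$. Over $k'$ it becomes one of the $X(G/H')$. Hence $X_1$ is also a splitting cover of $X_\Delta$, with group $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Put $Y^\circ=f^{-1}(X^\circ)$. Choose a connected component $Y_1^\circ$ of $Y\times_XX_1^\circ$, with stabilizer $\Delta\subset\Gamma$. Since $Y$ is geometrically integral, $\Delta$ maps onto $\Gal(k'/k)$. We obtain a morphism
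$$
g:Y^\circ=Y_1^\circ/\Delta\ra X_\Delta
$$
lifting $f$. After blowing up $Y$ outside $Y^\circ$, it extends to an admissible map to $X_\Delta$. It has full monodromy, as $Y\times_{X_\Delta}X_1^\circ=Y_1^\circ$. Theorem~\ref{thm:general}, applied to $X_\Delta$ and $p_\Delta^*L$, gives (1).

If $f$ is breaking then so is $p_\Delta$, and $f(Y^\circ(k))\subset p_\Delta(X_\Delta(k))$. This gives one inclusion in (2). The other holds because $p_\Delta$ is itself admissible.

For (3), it suffices to show that $p_\Delta$ is accumulating if $f$ is. We may assume that $p_\Delta$ is not breaking. Then $Y$, $X_\Delta$ and $X$ have the same invariants $(a,b)$. By Theorem~\ref{thm:general}, $d(X_\Delta,p_\Delta^*L)\le d(Y,f^*L)$. This settles the case $d(Y,f^*L)<d(X,L)$. A nef curve class orthogonal to $D_Y$ defines a linear form on $N_Y$, and $g^*:N_{X_\Delta}\ra N_Y$ is surjective. So $g_*$ maps these classes injectively to nef classes orthogonal to $D_{X_\Delta}$. Hence $p_\Delta$ is face contracting if $f$ is.

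If $H$ is connected, then $\Gamma=\Gal(k'/k)$, and the only cover is $X_\Gamma=X$. The identity map is neither breaking nor accumulating.
\end{proof}

For subvarieties alone, it is enough to test orbits of subgroups. One must allow subgroups which contain $H^0$ but not $H$.

\begin{prop}
Let $k$ be algebraically closed, $L$ big, and $x\in G/H$ the base point. Then $L$ is balanced (resp.\ weakly balanced) on $X$ if and only if it is so with respect to $\overline{Mx}$ for all closed connected subgroups $H^0\subsetneq M\subsetneq G$.
\end{prop}

\begin{proof}
The condition is necessary, since the translates of $\overline{Mx}$ cover $X^\circ$. Conversely, let $Y$ be a resolution of a proper subvariety meeting $X^\circ$, with $a(Y,L|_Y)=a(X,L)$. Lift it to a map $g:Y\ra X_\Delta$ with full monodromy, as above. Then $X_\Delta$ has the same invariant $a$. Let
$$
\Psi=(g^*)^{-1}(\Phi_Y)\cap\Lambda_\eff(X_\Delta),
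$$
a supported face containing $\Phi_{X_\Delta}$, and let $V$ be its span. By Theorem~\ref{thm:structure}, the map $\NS(X_\Delta,\bR)/V\ra N_Y$ is surjective, and $g(Y)\cap X_\Delta^\circ$ is a union of fibers of $\pi_V$. Since $N_Y\ne0$, these fibers have positive dimension.

Let $Z$ be a resolution of the closure of a fiber. Proposition~\ref{prop:sweep}(1) gives $\dim N_Z\ge\dim N_Y$, so the invariants of $Z$ are at least those of $Y$. As $g(Y)$ maps birationally onto its image in $X$, so does a general fiber contained in it. By equivariance, so does every fiber. The fiber through the base point is an orbit of a connected subgroup $M$ with $H^0\subsetneq M\subsetneq G$, and its image is $Mx$.
\end{proof}

We close with two examples, over $\bar k$, in which the conclusion of Theorem~\ref{thm:main} fails. In the first, $H$ has only two components and the excess in $b$ is unbounded. For $n=1$ this variety was studied by Le Rudulier \cite{LeR}.

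\begin{exam}
Let $n\ge1$, and let $X$ be the Hilbert scheme of two points on $(\bP^1)^{n+1}$. It is smooth of Picard rank $n+2$. The group $G=\PGL_2^{n+1}$ has a dense orbit, with stabilizer $\bG_m^{n+1}\rtimes\bZ/2$. Projection to the first factor gives a morphism $X\ra\mathrm{Sym}^2(\bP^1)=\bP^2$. Its general fiber is $Y=(\bP^1)^{2n}$, and $K_X|_Y=K_Y$. For $L=-K_X$, the invariants of $Y$ are $(1,2n)$ and those of $X$ are $(1,n+2)$. So $-K_X$ is not weakly balanced for $n\ge3$. Here $Y$ can be taken to be the closure of $M/H$, where $M\supset H$ has two components.
\end{exam}

\begin{exam}
\label{exam:quot}
Let $X$ be the Quot scheme of quotients of length three of $\cO_{\bP^1}^{\oplus2}$. It is a smooth projective sixfold of Picard rank two \cite{Str}, \cite{Bif}. A quotient with reduced support is an unordered triple of points of $\bP^1\times\bP^1$ with distinct first coordinates. Thus $X$ is an equivariant compactification of $(\PGL_2\times\PGL_2)/\mathfrak S_3$.

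This variety is Fano. Let $\cQ$ be the universal quotient on $X\times\bP^1$ and $\rho$ the projection to $X$. Let $\theta$ be the pullback of the hyperplane class under the support map $X\ra\mathrm{Sym}^3(\bP^1)=\bP^3$, so that $c_1(\cQ)=\theta+3[\mathrm{pt}]$. In $K$-theory, $\cT_X=\rho_!(2\cQ-\cQ^\vee\otimes\cQ)$. Grothendieck--Riemann--Roch gives
$$
-K_X=2c_1(\rho_*\cQ)+\rho_*(c_1(\cQ)^2)=2c_1(\rho_*\cQ)+6\theta=2c_1(\rho_*\cQ(3)).
$$
The line bundle $\det\rho_*\cQ(3)$ is very ample, by Grothendieck's embedding of $X$ in a Grassmannian.

The general fiber of the support map is $Y=(\bP^1)^3$, and
$$
(a(Y,-K_X|_Y),b(Y,-K_X|_Y))=(1,3)>(1,2)=(a(X,-K_X),b(X,-K_X)).
$$
So the phenomenon found by Batyrev and Tschinkel \cite{BT} occurs on a smooth Fano equivariant compactification of a homogeneous space.
\end{exam}

\end{document}
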